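\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\head}[1]{\vskip0.08in\noindent{\bf #1}}
\newcommand{\sub}[1]{\vskip0.05in\noindent\underline{\it #1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Soliton resolution for NLS on the half-space]
{Soliton resolution for the nonlinear Schr\"odinger equation on the half-space
with time-harmonic boundary data}
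\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cubic nonlinear Schr\"odinger equation, initial-boundary value problem,
time-periodic forcing, soliton resolution, Morawetz estimates, gradient estimates}
\subjclass[2020]{35Q55, 35B40, 35G31, 35P25}

\begin{abstract}
This work determines the long-time behavior of the defocusing cubic
Schr\"odinger equation on the half-space, in dimensions two and three, with
Dirichlet data $e^{i\omega t}a(x')$. Here $\omega>0$ and the profile $a$ is any
bounded nonnegative function. Every solution of finite relative energy splits,
in $H^1$, into one and the same standing wave and a free wave, and every free wave
arises from exactly one solution. The Neumann value differs from that of the
standing wave by a function that is square integrable over all times. There is no
smallness, symmetry, non-trapping or spectral assumption.
The proof rests on pointwise bounds for the standing wave and its logarithmic
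gradient which do not depend on $a$. Their constants are good enough to make a
Morawetz functional monotone for all profiles and all solutions at once.
\end{abstract}

\maketitle

\section{Introduction and Results}

We consider the defocusing cubic nonlinear Schr\"odinger (NLS) equation on
$\rr^n_+=\{x=(x',y): x'\in\rr^{n-1},\ y>0\}$, $n=2,3$, driven through the boundary
by a time-harmonic source,
\begin{subequations}\label{ibvp}
\begin{alignat}{2}
&iu_t+\Delta u-2|u|^2u=0, &&\qquad (x,t)\in\rr^n_+\times\rr,\\
&u(x,0)=u_0(x), &&\qquad x\in\rr^n_+,\\
&u(x',0,t)=e^{i\omega t}a(x'), &&\qquad (x',t)\in\rr^{n-1}\times\rr,
\end{alignat}
\end{subequations}
and describe its solutions for large times and data of any size. The factor $2$
is a normalization. Throughout, $\omega>0$ and $a\in L^\infty(\rr^{n-1})$ is
nonnegative and not identically zero. We denote by $Q$ the unique bounded
positive solution of
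\begin{equation}\label{Q-eqn}
\Delta Q=\omega Q+2Q^3\ \text{ in }\rr^n_+,\qquad Q(\cdot,y)\to a\ \text{ weak-$*$ as }y\to0,
\end{equation}
which is constructed in Section \ref{sec:Q}. Then $e^{i\omega t}Q$ is a standing wave,
a soliton attached to the boundary. The initial data belong to
$Q+H^1_0$, where $H^1_0=H^1_0(\rr^n_+)$. If $a\in H^{1/2}$, then $Q\in H^1$ and this is
simply the set of all $H^1$ data compatible with the boundary condition.
We write $\Delta_D$ for the Dirichlet Laplacian. Our main result is the following.

\begin{theorem}[Soliton resolution]\label{main-thm}
Let $n\in\{2,3\}$, $\omega>0$ and $0\le a\in L^\infty(\rr^{n-1})$. For every
$u_0\in Q+H^1_0$, problem \eqref{ibvp} has a unique solution with
$u-e^{i\omega t}Q\in C(\rr;H^1_0)$, and there are $u_\pm\in H^1_0$ such that
\begin{equation}\label{resolution}
\big\|u(t)-e^{i\omega t}Q-e^{it\Delta_D}u_\pm\big\|_{H^1(\rr^n_+)}\to0
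\quad\text{as }t\to\pm\infty .
\end{equation}
The maps $u_0\mapsto u_\pm$ are bijections from $Q+H^1_0$ onto $H^1_0$.
Moreover, the Neumann value satisfies
\begin{equation}\label{neumann}
\int_\rr\int_{\rr^{n-1}}\big|\p_y\big(u-e^{i\omega t}Q\big)(x',0,t)\big|^2dx'dt<\infty .
\end{equation}
\end{theorem}

In particular, the standing wave is the only periodic or almost periodic solution in
this class. The profile may have any size and any number of humps, and it need
not be continuous or decay. Since $u_0$ is arbitrary, the theorem also applies
when the source is switched on during a bounded time interval. We do not treat
$\omega\le0$, profiles that change sign, or dimensions $n\ge4$.

The local well-posedness of NLS on the half-plane and the half-space with
nonzero boundary data was studied by Ran, Sun and Zhang \cite{rsz}, Audiard \cite{aud},
Himonas and Mantzavinos \cite{hm}, and Himonas and Yan \cite{hy}, whose work is our
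starting point. Global weak solutions go back to Strauss and Bu \cite{sb}, and
global well-posedness in $H^1$ for energy-subcritical defocusing powers was
recently proved by Fan, Li and Liu \cite{fll}. These results do not say what the solution
looks like for large times. Scattering is proved in \cite{aud} for small data, with
boundary data that are square integrable in time, so that no standing wave is present.

Periodic forcing has been studied mainly on the half-line, where the equation is
integrable and the Fokas method applies. The central question there is whether
the unknown Neumann value becomes periodic. The long-time asymptotics in \cite{bik},
the classification of boundary values in \cite{len} and the results of \cite{lf} all take this as a
hypothesis. Estimate \eqref{neumann} answers the question for problem \eqref{ibvp},
where no Lax pair is available.

The proof of Theorem \ref{main-thm} has three ingredients, which we now state.
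By scaling we assume from here on that $\omega=1$. Implicit constants may
depend on $\|a\|_{L^\infty}$, but never on a time interval.

\head{Estimates for the Standing Wave.}
The function $Q$ is not explicit, and in general it is not monotone in any direction.
It does obey bounds that are independent of the boundary data.

\begin{theorem}[Universal bounds]\label{Q-thm}
Let $n\in\{2,3\}$. Every bounded positive solution of $\Delta Q=Q+2Q^3$ in $\rr^n_+$ satisfies
\begin{align}
&Q\le\frac1{\sinh y},\label{Q-0}\\
&\frac{Q_y}{Q}\le\frac1y-Q\cosh y,\label{Q-up}\\
&\Big|\frac{\nabla Q}{Q}+\frac{e_n}{2y}\Big|\le\frac3{2y}+\frac{3y}{3y+2},\label{Q-ball}
\end{align}
where $e_n$ is the unit vector in the $y$ direction.
\end{theorem}

Inequality \eqref{Q-0} is the classical bound of Keller and Osserman \cite{kel,oss}.
The other two are proved by the maximum principle, in the tradition of Modica
\cite{mod} and Cheng and Yau \cite{cy}. For us their exact constants matter.

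\head{Morawetz Estimates.}
Writing $u=e^{it}(Q+v)$, we obtain
\begin{equation}\label{v-eqn}
iv_t+\Delta v-v=N(v)\doteq Vv+M(v),\qquad v|_{y=0}=0,
\end{equation}
where
\[
Vv\doteq Q^2(4v+2\bar v),\qquad M(v)\doteq Q(4|v|^2+2v^2)+2|v|^2v .
\]
With $v_1=\re v$, we have $N=\p_{\bar v}W$, and the relative energy is
\begin{equation}\label{energy}
\mathcal E(v)\doteq\int_{\rr^n_+}\big(|\nabla v|^2+|v|^2+W\big)dx,\qquad
W\doteq(2Qv_1+|v|^2)^2+2Q^2|v|^2 .
\end{equation}

\begin{theorem}[Morawetz estimates]\label{mor-thm}
For every $v(0)\in H^1_0$, equation \eqref{v-eqn} has a unique solution
$v\in C(\rr;H^1_0)$. It conserves $\mathcal E$ and satisfies
\begin{equation}\label{mor-est}
\int_\rr\int_{\rr^n_+}e^{-y}\Big(|v_y|^2+|v|^2+\frac{|v|^2}{y^2}+|v|^4\Big)dxdt
+\int_\rr\int_{\rr^{n-1}}|v_y(x',0,t)|^2dx'dt\lesssim\mathcal E(v(0)).
\end{equation}
\end{theorem}

We use a multiplier of the type introduced for NLS by Lin and Strauss \cite{ls}, acting only
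in the normal direction. The resulting identity has two large terms of the wrong
sign: a quadratic one where $Q$ increases with $y$, and a cubic one where $Q$
decreases quickly. With a weight that behaves like $y^{7/4}$,
Theorem \ref{Q-thm} allows a Hardy inequality on each normal line to absorb both.

\head{Linear Estimates.}
We fix the Schr\"odinger admissible pair $(q,r)=(4,4)$ if $n=2$ and
$(q,r)=(3,\frac{18}5)$ if $n=3$. Let $\rho\doteq e^{-y/2}$. For a time interval $I$,
with all norms taken on $\rr^n_+\times I$, we define
\[
\|w\|_{\cS(I)}\doteq\|w\|_{L^\infty_tL^2_x}+\|w\|_{L^q_tL^r_x}+\|\rho w\|_{L^2_{t,x}},\qquad
\|f\|_{\cS^*(I)}\doteq\inf_{f=f_1+f_2}\big(\|f_1\|_{L^{q'}_tL^{r'}_x}+\|f_2/\rho\|_{L^2_{t,x}}\big).
\]

\begin{theorem}[Linear estimates]\label{lin-thm}
Let $I$ be a compact interval and let $w\in C(I;L^2)$ solve
$iw_t+\Delta_Dw-w=Vw+f$. Then, for every $t_0\in I$,
\begin{equation}\label{lin-est}
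\|w\|_{\cS(I)}\lesssim\|w(t_0)\|_{L^2}+\|f\|_{\cS^*(I)} .
\end{equation}
\end{theorem}

Concerning the initial value problem for non-integrable Schr\"odinger equations, the
classical results of the form \eqref{resolution} are for solutions that are small or close
to a soliton, and they rely on spectral assumptions; see \cite{sw,cuc}. For large data, Tao
\cite{tao} obtained a compact attractor for radial solutions of defocusing equations
with a potential in high dimensions, without identifying its elements.
The closest analogue of Theorem \ref{main-thm} that we know is the theorem of Kenig,
Lawrie and Schlag \cite{kls} on equivariant wave maps outside a ball, which relax
to the harmonic map selected by the boundary conditions. We are not aware of an earlier
result of this kind for a non-integrable NLS equation in several dimensions,
with a large soliton and arbitrary nonradial data.

\head{Structure.}
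In Section 2 we construct $Q$ and prove Theorem \ref{Q-thm}. In Section 3 we derive the
Hardy inequality and the Morawetz estimates. Section 4 contains the linear
estimates. In Section 5 we combine these with known results on the whole space
\cite{ckstt,dod,tvz} to prove Theorem \ref{main-thm}.

\section{Estimates for the standing wave (Proof of Theorem \ref{Q-thm})}\label{sec:Q}

We first construct $Q$. Let $m\ge\|a\|_{L^\infty}$ and $\lambda=1+6m^2$, and let $P_\lambda a$ be
the bounded solution of $\Delta P=\lambda P$ with boundary value $a$. The map
\[
Q\longmapsto P_\lambda a+(\lambda-\Delta_D)^{-1}(6m^2Q-2Q^3)
\]
sends $\{0\le Q\le m\}$ into itself and is a contraction in $L^\infty$, with constant
$6m^2/\lambda$. Every bounded nonnegative solution of \eqref{Q-eqn} is a fixed point
for large $m$, so there is exactly one. It is smooth for $y>0$, and positive by the strong
maximum principle. Also $Q=P_1a-2(1-\Delta_D)^{-1}Q^3\le P_1a$, so that $Q\in H^1$ if $a\in H^{1/2}$.

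\head{Proof of Theorem \ref{Q-thm}.}
A solution on $\rr^2_+$ is also a solution on $\rr^3_+$, so we take $n=3$. It suffices
to prove the bounds for $Q(x',y+\delta)$ and let $\delta\to0$. By Harnack's inequality and
interior gradient estimates, we may therefore assume that
\begin{equation}\label{w-def}
w\doteq\nabla Q/Q\ \text{ is bounded on }\rr^3_+ .
\end{equation}
We use the maximum principle in the following form: {\it if a smooth function $h$ is bounded above,
$h\le0$ in a strip $0<y<y_0$, and $\Delta h\ge h$ wherever $h>0$, then $h\le0$.}
Indeed, at a positive maximum of $h-\varepsilon(1+|x|^2)^{1/2}$ we have
$h\le\Delta h\le3\varepsilon$, and we let $\varepsilon\to0$.

\sub{Estimate \eqref{Q-0}.}
The function $1/\sinh y$ solves the same equation as $Q$. Hence the principle applies
to $h=Q-1/\sinh y$.

\sub{Estimate \eqref{Q-up}.}
Let $C=\cosh y$, $S=\sinh y$ and $\tau=SQ\in(0,1]$. Set $b=Q/y-CQ^2$ and $h=Q_y-b$.
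By \eqref{w-def} and \eqref{Q-0}, $h$ is bounded above and negative for small $y$.
The equation for $Q$ gives
\[
\Delta h=(1+6Q^2)Q_y-\frac{Q+2Q^3}{y}+\frac2{y^2}\Big(Q_y-\frac Qy\Big)
+4SQQ_y+C\big(3Q^2+4Q^4+2|\nabla Q|^2\big).
\]
Substituting $Q_y=b+h$ and using $|\nabla Q|^2\ge b^2+2bh$ and $C^2=1+S^2$, we obtain
\[
\Delta h\ge Q^2\Big[2C(1-\tau)^2+\frac{4S}{y}(1-\tau)\Big]
+\Big[1+2Q^2+\frac2{y^2}+\frac{4CQ}{y}+4\tau(1-\tau)\Big]h .
\]
Thus $\Delta h\ge h$ wherever $h>0$, and so $h\le0$.

\sub{Estimate \eqref{Q-ball}.}
Let $G=w+e_n/(2y)$ and $\sigma_0=3y/(3y+2)$, and suppose that
\[
\varepsilon\doteq\sup_{\rr^3_+}\Big(|G|-\frac3{2y}-\sigma_0\Big)>0 .
\]
By \eqref{w-def}, $\varepsilon$ is finite, and a maximizing sequence $x_j=(x_j',y_j)$ stays away from the boundary.
If $y_j\to\infty$, then a subsequence of $Q(\cdot+x_j)/Q(x_j)$ converges in
$C^\infty_{\rm loc}$ to a positive solution of $\Delta P=P$ on $\rr^3$. Such a solution
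is an integral of the functions $e^{\theta\cdot x}$, $|\theta|=1$, against a positive
measure \cite{cl}, so $|\nabla P|\le P$. Since $\sigma_0\to1$, this gives $\varepsilon\le0$.
We may therefore assume that $y_j$ converges. A subsequence of
$Q(\cdot+(x'_j,0))/Q(x_j)$ then converges to a positive solution, again called $Q$, of
\[
\Delta Q=Q+2\mu Q^3,\qquad\mu\ge0,
\]
for which the supremum equals $\varepsilon$ and is attained.

Let $L=\Delta+2w\cdot\nabla$. Differentiating
$\operatorname{div}w=1+2\mu Q^2-|w|^2$ we get $Lw=4\mu Q^2w$, and hence
\begin{equation}\label{LG}
LG=4\mu Q^2w+\Big(\frac1{y^3}-\frac{w\cdot e_n}{y^2}\Big)e_n .
\end{equation}
Put $\sigma=\sigma_0+\varepsilon$ and $\nu=\frac3{2y}+\sigma$. At the maximum point write
$G=\nu\theta$ with $|\theta|=1$, and let $c=\theta\cdot e_n$. There
$L(|G|-\nu)\le0$, $w\cdot e_n=\nu c-\frac1{2y}$, and the symmetric matrix $H=\nabla G$ satisfies
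\begin{equation}\label{H-rel}
H\theta=\nu'e_n,\qquad \tr H=1+2\mu Q^2-\nu^2+\frac{\nu c}y-\frac3{4y^2}.
\end{equation}
Let $\Pi=I-\theta\otimes\theta$ and $K=y^{-1}\big[(1-c)\Pi+(\Pi e_n)\otimes\theta\big]$. Then
$\Pi K=K$ and, in the Hilbert--Schmidt inner product,
\[
\langle K,H\rangle=\frac{1-c}y(\tr H+\nu'),\qquad |K|^2=\frac{(1-c)(3-c)}{y^2}.
\]
The dimension enters here, through $\tr\Pi=2$. Completing the square gives
\[
L|G|=\theta\cdot LG+\frac{|\Pi H|^2}\nu\ge\theta\cdot LG-2\langle K,H\rangle-\nu|K|^2 .
\]
Using \eqref{LG}, \eqref{H-rel} and $L\nu=\nu''+(2\nu c-1/y)\nu'$, we arrive at
\begin{equation}\label{bochner}
0\ge L(|G|-\nu)\ge4\mu Q^2\Big(\sigma+\frac{1+c}{2y}\Big)+T(c)\ge T(c),
\end{equation}
where
\begin{align*}
T(c)\doteq{}&\frac{3c}{2y^3}-\frac{\nu c^2}{y^2}
+\frac{2(1-c)}y\Big(\nu^2-1-\frac{\nu c}y+\frac3{4y^2}-\nu'\Big)\\
&-\frac{\nu(1-c)(3-c)}{y^2}-\nu''-2c\nu\nu'+\frac{\nu'}y .
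\end{align*}
The terms in $c^2$ cancel, so $T$ is affine in $c$. With $k=3y+2$ its endpoint values are
\begin{align*}
T(1)&=\frac{2\sigma}{y^2}-\frac{2\sigma'}y-2\sigma\sigma'-\sigma''
=\frac{18y+72}{k^3}+2\varepsilon\Big(\frac1{y^2}-\frac6{k^2}\Big)>0,\\
T(-1)&=\frac{4\sigma}{y^2}+\frac{4(\sigma^2-1)}y+2\sigma\sigma'-\sigma''
\ge\frac{36y+16}{yk^3}>0 .
\end{align*}
In the last line we dropped the terms containing $\varepsilon$, which are positive.
This contradicts \eqref{bochner} and proves Theorem \ref{Q-thm}. \,\,$\square$

\vskip0.05in
We shall often use the following consequences of Theorem \ref{Q-thm}:
\begin{equation}\label{Q-crude}
Q\lesssim e^{-y},\qquad|\nabla Q|\le(1+2/y)Q .
\end{equation}

\section{Proof of Morawetz estimates (Theorem \ref{mor-thm})}

\noindent{\bf Global existence.}
By odd reflection, the group $U(t)\doteq e^{it(\Delta_D-1)}$ satisfies the usual Strichartz
estimates. By \eqref{Q-crude} and Hardy's inequality,
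\[
\|N(v)\|_{H^1_0}\lesssim(1+\|v\|_{L^\infty}^2)\|v\|_{H^1_0},\qquad
|N(v)-N(\tilde v)|\lesssim(1+|v|^2+|\tilde v|^2)|v-\tilde v| .
\]
Since $q>2$ and $W^{1,r}\subset L^\infty$, the standard subcritical theory
\cite[Chapter 4]{caz} applies. It gives a local solution in
$C_tH^1_0\cap L^q_tW^{1,r}$, unique in $C_tH^1_0$, whose lifespan depends only on
$\|v(0)\|_{H^1}$. This solution has $N(v)\in L^1_tH^1_0$ and conserves $\mathcal E$. Since
$\|v\|_{H^1}^2\le\mathcal E(v)$, it is global. On bounded time intervals and bounded
subsets of $H^1_0$, the flow is Lipschitz in the $L^2$ norm.

\head{The Morawetz identity.}
We call a smooth real function $X$ on $(0,\infty)$ a {\it weight} if $X$, $X'$ and
$\min(y,1)X''$ are bounded. For functions of $y$ we define
\[
\cB_X[v;f]\doteq\int_0^\infty\Big(2X'|v_y|^2+X''\re(\bar vv_y)+\re\big[\bar f(2Xv_y+X'v)\big]\Big)dy .
\]
If $iv_t+\Delta_Dv-v=f$, then integration by parts gives
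\begin{equation}\label{mor-id}
\frac d{dt}\int_{\rr^n_+}X\im(\bar vv_y)\,dx
=\int_{\rr^{n-1}}\Big(X(0)|v_y(x',0,t)|^2+\cB_X[v;f]\Big)dx' .
\end{equation}
No tangential derivatives appear. By density and Hardy's inequality, the
time-integrated identity holds whenever $v(0)\in Y$ and $f\in L^1_tY$, where
$Y=L^2(\rr^{n-1};H^1_0(0,\infty))$. The case $X=1$ shows that the trace $v_y|_{y=0}$ of such a
solution is well defined and square integrable on bounded time intervals.

The main step is the following coercivity property, in which
\[
D(v)\doteq\int_0^\infty e^{-y}\Big(|v_y|^2+|v|^2+\frac{|v|^2}{y^2}\Big)dy .
\]

\begin{proposition}[Coercivity]\label{coer-prop}
There is a weight $X$ with $X(0)=0$ such that, for every $x'\in\rr^{n-1}$ and every
$v\in H^1_0(0,\infty)$,
\begin{equation}\label{coer-est}
\cB_X[v;N(v)]\gtrsim D(v)+\int_0^\infty e^{-y}|v|^4dy,\qquad\cB_X[v;Vv]\gtrsim D(v).
\end{equation}
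\end{proposition}

\noindent{\bf Proof of Theorem \ref{mor-thm}.}
The quantity differentiated in \eqref{mor-id} is $O(\mathcal E)$. Hence
Proposition \ref{coer-prop} bounds the first integral in \eqref{mor-est}. For the second, we use
$2\re(\bar N\nabla v)=\nabla W-\p_QW\,\nabla Q$, together with
\begin{equation}\label{W-ids}
\re(\bar vN)-W=|v|^4+2Q|v|^2v_1,\qquad\p_QW=4Q(|v|^2+2v_1^2)+4|v|^2v_1 .
\end{equation}
For any weight these give
\begin{equation}\label{B-N}
\cB_X[v;N(v)]=\int_0^\infty\Big(2X'|v_y|^2+X''\re(\bar vv_y)
+X'\big(|v|^4+2Q|v|^2v_1\big)-XQ_y\,\p_QW\Big)dy .
\end{equation}
By \eqref{Q-crude},
\begin{equation}\label{errors}
|\nabla Q||\p_QW|+Q|v|^3+|\im(\bar vN)|\lesssim e^{-y}\Big(|v|^2+\frac{|v|^2}{y^2}+|v|^4\Big).
\end{equation}
Thus \eqref{mor-id} with $X=1$ bounds the second integral in \eqref{mor-est}. \,\,$\square$

\vskip0.05in
To prove Proposition \ref{coer-prop} we need a Hardy inequality. From now on a dot denotes $y\frac d{dy}$.

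\begin{lemma}\label{hardy-lem}
Let $\phi$ be smooth and positive on $(0,\infty)$, and let $p=\dot\phi/\phi$. Assume that
\begin{equation}\label{phi-hyp}
\phi\le\frac y{\sinh y},\qquad-1-\frac{3y^2}{3y+2}\le p\le2-\phi\cosh y .
\end{equation}
Then, for all $z\in C_c^\infty(0,\infty)$,
\begin{equation}\label{hardy-est}
\int_0^\infty|z'|^2dy+\int_0^\infty\Big[\phi^2\Big(\frac98-p-\frac23p^2\Big)-\frac3{16}\Big]\frac{|z|^2}{y^2}dy
\ge0.003\int_0^\infty\frac{|z|^2}{y^2}dy .
\end{equation}
\end{lemma}

We postpone the proof of the lemma to the end of the section.

\head{Proof of Proposition \ref{coer-prop}.}
By density we may take $v\in C_c^\infty(0,\infty)$. Fix $x'$ and put $\phi=yQ$, so that
$p=1+yQ_y/Q$. By Theorem \ref{Q-thm}, hypotheses \eqref{phi-hyp} hold. For $R\ge1$ let
\[
X_1=\Big(\frac y{1+y/R}\Big)^{7/4},\qquad X_1'=\frac74\,y^{3/4}(1+y/R)^{-11/4},\qquad z=(X_1')^{1/2}v .
\]
Integrating by parts, we find that the first two terms of \eqref{B-N} contribute
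\begin{equation}\label{kinetic}
\int_0^\infty\Big(2|z_y|^2+\frac12(\log X_1')''|z|^2\Big)dy
\ge2\int_0^\infty\Big(|z_y|^2-\frac3{16}\frac{|z|^2}{y^2}\Big)dy .
\end{equation}
Set $Z=-X_1Q_y/(X_1'Q)=\frac47(1-p)(1+y/R)$. The remaining terms equal $X_1'$ times
\begin{align}\label{potential}
&|v|^4+(2+4Z)Q|v|^2v_1+4ZQ^2(|v|^2+2v_1^2)\\
&\qquad=\big(|v|^2+(1+2Z)Qv_1\big)^2+Q^2\big[4Z|v|^2-(2Z-1)^2v_1^2\big]
\ge Q^2\big[3-4(Z-1)^2\big]|v|^2 .\nonumber
\end{align}
For $\cB_{X_1}[v;Vv]$ only the term $4ZQ^2(|v|^2+2v_1^2)$ is present. It has the same
lower bound, because $8Z\ge-(2Z-1)^2$.

Since $|p|\le2+y$ and $\phi\le y/\sinh y$, there is an absolute constant $C_0$ such that
\[
\phi^2\Big[\frac32-2(Z-1)^2\Big]\ge\phi^2\Big[\frac32-\frac2{49}(4p+3)^2\Big]-\frac{C_0}R
\ge\phi^2\Big(\frac98-p-\frac23p^2\Big)-\frac{C_0}R ,
\]
where we used $\frac2{49}\le\frac1{24}$. We fix $R$ so that $C_0/R\le0.001$. Then
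\eqref{kinetic}, \eqref{potential} and Lemma \ref{hardy-lem} give, for $f=N(v)$ and for $f=Vv$,
\begin{equation}\label{B-X1}
\cB_{X_1}[v;f]\ge0.004\int_0^\infty X_1'\frac{|v|^2}{y^2}dy\gtrsim\int_0^\infty e^{-y}|v|^2dy .
\end{equation}

Next, let $X_2=1-e^{-y}$. By \eqref{Q-crude} we have $X_2|Q_y|\lesssim e^{-y}$. Hence \eqref{B-N} and Young's
inequality give
\[
\cB_{X_2}[v;N(v)]\ge\int_0^\infty e^{-y}\Big(|v_y|^2+\frac12|v|^4-C|v|^2\Big)dy .
\]
The same bound, without the quartic term, holds for $\cB_{X_2}[v;Vv]$. Finally, we take
$X=X_1+\delta X_2$ with $\delta>0$ small. The term $e^{-y}|v|^2/y^2$ in $D(v)$ is
controlled by applying Hardy's inequality to $e^{-y/2}v$. \,\,$\square$

\head{Proof of Lemma \ref{hardy-lem}.}
Let $\Psi$ be a real, piecewise $C^1$ function all of whose jumps are downward. Expanding
$\int|z'-(\frac12+\Psi)z/y|^2dy\ge0$ gives
\[
\int_0^\infty|z'|^2dy\ge\int_0^\infty\Big(\frac14-\dot\Psi-\Psi^2\Big)\frac{|z|^2}{y^2}dy .
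\]
It therefore suffices to find such a $\Psi$ for which, almost everywhere,
\begin{equation}\label{F-def}
F\doteq\frac1{16}-\dot\Psi-\Psi^2+\phi^2\Big(\frac98-p-\frac23p^2\Big)\ge0.003 .
\end{equation}
Let $\kappa=\cosh y$ and $E=\max\{\frac35y,\,y-\frac25\}$, and note that $E\ge3y^2/(3y+2)$. We take
$\Psi=\Psi_0+\Psi_1$, where
\[
\Psi_0=\begin{cases}0.23-0.15y,&y\le1,\\-0.24+0.49/\kappa,&y>1,\end{cases}
\qquad\quad
\Psi_1=-\Big(\frac56-\frac E3\Big)\phi^2+\frac29\kappa\phi^3 .
\]
The only jump is at $y=1$, and it is downward because $\cosh1>1.543$.

By \eqref{phi-hyp} we have $(p+1+E)(2-\kappa\phi-p)\ge0$, that is,
\[
p^2\le(1-E-\kappa\phi)p+(1+E)(2-\kappa\phi).
\]
Also,
\[
\dot\Psi_1=-\Big(\frac53-\frac23E-\frac23\kappa\phi\Big)p\,\phi^2+\frac13\dot E\phi^2+\frac29\dot\kappa\phi^3 .
\]
When these two relations are inserted in \eqref{F-def}, the terms containing $p$ cancel, and we get
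\begin{equation}\label{F-low}
F\ge\frac1{16}-\dot\Psi_0-\Psi^2-A\phi^2+\frac23B\phi^3,
\end{equation}
where
\[
A\doteq\frac5{24}+\frac43E+\frac13\dot E,\qquad B\doteq(1+E)\kappa-\frac13\dot\kappa .
\]
We consider two cases, using in each the elementary bound
\begin{equation}\label{cubic}
-\alpha\phi^2+\frac23\beta\phi^3\ge-\frac{\alpha^3}{3\beta^2},\qquad\alpha,\beta,\phi>0 .
\end{equation}

\sub{Case 1: $0<y<1$.}
Here $A=\frac5{24}+y$. In the series $\cosh y-\frac y3\sinh y=1+\frac{y^2}6-\frac{y^4}{72}-\cdots$
all terms after the second are negative, and the sum at $y=1$ exceeds $1.15$. So this function
is at least $1+0.15y^2$, and
\[
B\ge1+0.6y+0.15y^2+0.3y^3 .
\]
Since $\phi\le1$, we have
\[
0\le-\Psi_1\le\phi^2\Big(\frac56-\frac y5-\frac29\phi\Big)\le\gamma\,\phi^{3/2},\qquad\gamma\doteq0.62-0.2y .
\]
The last inequality is affine in $y$, so it is enough to check it at $y=0$ and $y=1$. There
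the maxima of $\phi^{1/2}(\frac56-\frac y5-\frac29\phi)$ on $[0,1]$ are $\frac{11}{18}<0.62$ and
$\frac{19}{45}\sqrt{0.95}<0.42$. As $\Psi_0>0$, it follows that
\[
\Psi^2-\Psi_0^2=|\Psi_1|\big(|\Psi_1|-2\Psi_0\big)\le\gamma(\gamma-2\Psi_0)\phi^3
=(0.62-0.2y)(0.16+0.1y)\phi^3\le0.12\,\phi^3 .
\]
Furthermore, $\frac1{16}-\dot\Psi_0-\Psi_0^2=0.0096+0.219y-0.0225y^2\ge0.009+0.19y$.
Thus \eqref{F-low} and \eqref{cubic} give
\[
F\ge0.009+0.19y-\frac{A^3}{3\tilde B^2},\qquad\tilde B\doteq0.82+0.6y+0.15y^2+0.3y^3 .
\]
Multiplying out and rounding each coefficient, we find
\begin{align*}
3(0.006+0.19y)\tilde B^2&\ge0.012+0.4y+0.57y^2+0.35y^3+0.38y^4+0.21y^5,\\
A^3&\le0.01+0.131y+0.625y^2+y^3 .
\end{align*}
For $y\le1$ the difference is at least $y(0.21-0.65y^2+0.59y^4)$. This is positive, because
$0.65^2<4\cdot0.21\cdot0.59$. Hence \eqref{F-def} holds in Case 1.

\sub{Case 2: $y>1$.}
Here $A=\frac53y-\frac{13}{40}$, $B\ge(\frac35+\frac23y)\kappa$ and
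$-\dot\Psi_0=0.49\,y\sinh y/\kappa^2$. Writing $y=1+s$ and using $\sinh y\ge y+y^3/6$, we have
\begin{align*}
1.47\,y\sinh y\,\Big(\frac35+\frac23y\Big)^2&\ge2.75+9.18s+12s^2+8s^3\\
&\ge2.42+9.01s+11.2s^2+4.7s^3\ge A^3 .
\end{align*}
Therefore $-\dot\Psi_0\ge A^3/(3B^2)$, and \eqref{F-low} gives $F\ge\frac1{16}-\Psi^2$. Since
$\frac1{16}-0.243^2>0.003$, it remains to show that $|\Psi|\le0.243$.

We have $\frac56-\frac E3=\frac{29}{30}-\frac y3\le\frac{19}{30}$. So \eqref{cubic} gives
$\Psi_1\ge-3(\frac{19}{30})^3\kappa^{-2}\ge-0.7622\,\kappa^{-2}$. Since $1/\kappa\le0.6481$, we get
\[
\Psi\ge-0.24+\kappa^{-1}(0.49-0.7622\,\kappa^{-1})\ge-0.243 .
\]
In the other direction, $\kappa\phi\le y\coth y\le y+\frac13$ and
$\phi^{-2}\ge(1+y^2/6)^2\ge\frac23y^2\ge4(y-\frac32)$. Hence
\[
\Psi_1\le\frac59\Big(y-\frac32\Big)\phi^2\le\frac5{36},\qquad\Psi\le0.08+\frac5{36}<0.243 .
\]
This proves \eqref{F-def} in Case 2, and with it Lemma \ref{hardy-lem}. \,\,$\square$

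\section{Proof of linear estimates (Theorem \ref{lin-thm})}

We deduce the Strichartz bound from a weighted $L^2$ bound, following Kato \cite{kato} and
Rodnianski and Schlag \cite{rs}. The weighted bound will come from Proposition
\ref{coer-prop}, after we gain the normal derivative that it requires. In this section
$\|\cdot\|$ is the norm of $L^2(\rr^n_+\times I)$, and
\[
\cI f(t)\doteq-i\int_{t_0}^tU(t-t')f(t')\,dt' .
\]

\begin{lemma}[Free estimates]\label{free-lem}
We have
\begin{align}
&\|U(t)w_0\|_{\cS(I)}\lesssim\|w_0\|_{L^2},\qquad\|\cI f\|_{\cS(I)}\lesssim\|f\|_{\cS^*(I)},\label{free-1}\\
&\|\rho\,\p_y\cI f\|+\|\rho\,y^{-1}\cI f\|\lesssim\|f/\rho\|,\label{free-2}\\
&\|\p_y\cI f\|_{L^\infty_tL^2_x\cap L^q_tL^r_x}\lesssim\|f/\rho\|+\|f_y/\rho\|
\qquad\text{if }f|_{y=0}=0 .\label{free-3}
\end{align}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{free-lem}.}
The unitary group $e^{it(\Delta_{x'}-1)}$ commutes with functions of $y$. So the estimates involving only
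$L^2$ norms in space reduce to the half-line. There, for $\im k\ge0$, the Dirichlet
resolvent $(-\p_y^2-k^2)^{-1}$ has the kernel
\[
G(y,\tilde y)=\frac{e^{ik(y+\tilde y)}-e^{ik|y-\tilde y|}}{2ik},\qquad|G|\le\min(y,\tilde y),\qquad|\p_yG|\le1 .
\]
After multiplication by $\rho(y)\rho(\tilde y)$, the kernels $G$, $G/y$ and $\p_yG$ have uniformly bounded
Hilbert--Schmidt norms. Plancherel's theorem in $t$ gives
$\|\rho\,\cI f\|\lesssim\|f/\rho\|$ and \eqref{free-2}. A $TT^*$ argument then gives
$\|\rho U(t)w_0\|\lesssim\|w_0\|_{L^2}$ and its dual. The rest of \eqref{free-1} follows from the
Strichartz estimates and the Christ--Kiselev lemma \cite{ck}, since $q>2$.

For \eqref{free-3}, by the same lemma it is enough to bound $\p_y\int U(-t)f(t)dt$ in $L^2$.
On the half-line, this is the $L^2(0,\infty)$ norm in $\xi$ of
\[
\xi\int_0^\infty\sin(y\xi)\hat f(y,\xi^2)\,dy=\int_0^\infty\cos(y\xi)\hat f_y(y,\xi^2)\,dy,
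\qquad\hat f(y,\tau)=\int e^{it\tau}f(y,t)\,dt .
\]
For $\xi\le1$ we use the dual estimate just obtained. For $\xi\ge1$, Minkowski's inequality and the
substitution $\tau=\xi^2$ give the bound $\int_0^\infty\|f_y(y,\cdot)\|_{L^2_t}dy\lesssim\|f_y/\rho\|$.
\,\,$\square$

\head{Proof of Theorem \ref{lin-thm}.}
We first show that
\begin{equation}\label{lin-weak}
\|w\|_{\cS(I)}\lesssim K\doteq\|w\|_{L^\infty_tL^2_x}+\|f\|_{\cS^*(I)} .
\end{equation}
By \eqref{free-1} and \eqref{Q-crude}, it suffices to bound the finite quantity $\Lambda\doteq\|\rho w\|$.
Iterating Duhamel's formula, we write $w=w_0+w_1+w_2$, where
\[
w_0=U(t-t_0)w(t_0)+\cI f,\qquad w_1=\cI Vw_0,\qquad w_2=\cI V\cI Vw .
\]
By \eqref{free-1}, $\|w_0\|_{\cS(I)}+\|w_1\|_{\cS(I)}\lesssim K$, and hence $\|w_2\|_{L^\infty_tL^2_x}\lesssim K$.
By \eqref{free-1}, \eqref{free-2} and \eqref{Q-crude}, the function $h=V\cI Vw$ vanishes at $y=0$ and
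satisfies $\|h/\rho\|+\|h_y/\rho\|\lesssim\Lambda$. Thus \eqref{free-3} gives
$\|\p_yw_2\|_{L^\infty_tL^2_x}\lesssim\Lambda$.

Now $w_2$ solves the free equation with forcing $h=Vw_2+Vw_1$. We apply identity \eqref{mor-id} and the
second inequality in \eqref{coer-est}. With $J^2=\int_I\int_{\rr^{n-1}}D(w_2)\,dx'dt$, we obtain
\[
J^2\lesssim K\Lambda+\|\rho w_1\|\,J\lesssim K\Lambda+KJ .
\]
Since $\Lambda\lesssim K+J$, it follows that $\Lambda\lesssim K$. This proves \eqref{lin-weak}.

It remains to bound $\|w\|_{L^\infty_tL^2_x}$. Let $S(t)$ be the real-linear group that solves the equation with
$f=0$. It conserves the quadratic part of $\mathcal E$, which is comparable to the squared $H^1_0$ norm.
It also conserves the form $\im\int\bar w\tilde w\,dx$. So $S(t)$ is bounded uniformly in $t$ on
$H^1_0$, by duality on $H^{-1}$, and by interpolation on $L^2$. By \eqref{lin-weak}, every
homogeneous solution $\tilde w$ therefore satisfies
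$\|\tilde w\|_{\cS(I)}\lesssim\|\tilde w(t)\|_{L^2}$ for each $t\in I$. Finally,
\[
\Big|\im\int\bar w(t)\tilde w(t)\,dx\Big|\le\Big|\int\bar w(t_0)\tilde w(t_0)\,dx\Big|+\int_I\int|f||\tilde w|\,dxdt'
\lesssim\big(\|w(t_0)\|_{L^2}+\|f\|_{\cS^*(I)}\big)\|\tilde w(t)\|_{L^2}.
\]
Choosing $\tilde w(t)=iw(t)$ and using \eqref{lin-weak}, we obtain \eqref{lin-est}. \,\,$\square$

\section{Proof of soliton resolution (Theorem \ref{main-thm})}

Existence, uniqueness and \eqref{neumann} are contained in Theorem \ref{mor-thm}. Equation \eqref{v-eqn} is
invariant under $v(t)\mapsto\bar v(-t)$, so we only consider $t\to+\infty$.
In this section constants may also depend on a bound for the energy.
We begin with a space-time estimate that has no weight.

\begin{lemma}\label{L4-lem}
Every solution $v\in C(\rr;H^1_0)$ of \eqref{v-eqn} belongs to $L^4(\rr^n_+\times(0,\infty))$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{L4-lem}.}
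We extend $v$, $Q$ and $N(v)$ to $\rr^n$ as odd functions of $y$.

\sub{Case $n=3$.}
We use the interaction Morawetz inequality of \cite{ckstt}, with a general forcing term as in
\cite[Section 2]{tvz}. If $i\psi_t+\Delta\psi=F\in L^1(I;H^1(\rr^3))$ and $\sup_I\|\psi\|_{H^1}\le K$, then
\begin{align*}
c\int_I\!\int|\psi|^4dxdt
+\int_I\!\iint|\psi(\tilde x)|^2\frac{x-\tilde x}{|x-\tilde x|}\cdot
\re\big(F\nabla\bar\psi-\psi\nabla\bar F\big)(x)\,dxd\tilde xdt&\\
\le C\big(K^4+K^2\|\im(\bar\psi F)\|_{L^1_{t,x}}\big)&,
\end{align*}
with absolute constants $c,C>0$. We take $\psi=e^{it}v$ and $F=e^{it}N(v)$. By \eqref{W-ids},
\[
\re\big(F\nabla\bar\psi-\psi\nabla\bar F\big)=-\nabla\big(|v|^4+2Q|v|^2v_1\big)-\p_QW\,\nabla Q
\qquad\text{for }y\ne0 .
\]
We integrate the gradient term by parts, which produces the kernel $2/|x-\tilde x|$. There is no
contribution from $y=0$, where $v$ vanishes. The term with $|v|^4$ is nonnegative. Also
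$\int|v(\tilde x)|^2|x-\tilde x|^{-1}d\tilde x\lesssim\|v\|^2_{H^1}$ by Hardy's inequality. Hence
all the other terms are bounded, uniformly in $I$, by \eqref{errors} and \eqref{mor-est}.

\sub{Case $n=2$.}
We use two results on the equation $i\psi_t+\Delta\psi=2|\psi|^2\psi$ in $\rr^2$. By Dodson's theorem
\cite{dod}, data with $L^2$ norm at most $m$ give global solutions with $\|\psi\|_{L^4_{t,x}}\le C(m)$.
By the stability lemma \cite[Section 3]{tvz}, for every $m$ and $L$ there is $\varepsilon>0$ with the
following property. If $\tilde\psi$ solves the equation on an interval with an error of
$L^{4/3}_{t,x}$ norm at most $\varepsilon$, and if $\|\tilde\psi\|_{L^\infty_tL^2_x}\le m$ and
$\|\tilde\psi\|_{L^4_{t,x}}\le L$, then the exact solution $\psi$ with the same initial value satisfies
$\|\psi-\tilde\psi\|_{L^4_{t,x}}\le1$ on that interval.

Let $f=N(v)-2|v|^2v$. Then $|f|/\rho\lesssim\rho(|v|+|v|^2)$, which is in $L^2_{t,x}$ by \eqref{mor-est}.
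Let $z=\cI f$ with $t_0=T$. By \eqref{free-1}, $\|z\|_{\cS([T,\infty))}\to0$ as $T\to\infty$. The function
$\tilde\psi=e^{it}(v-z)$ is bounded in $L^2$ by some $m$ independent of $T$. It solves the cubic equation
with an error of size $O\big(|z|(|\tilde\psi|^2+|z|^2)\big)$. Take $L=C(m)+2$ and $T$ large. On any interval $[T,T']$
where $\|\tilde\psi\|_{L^4_{t,x}}\le L$, the error has norm at most $\varepsilon$, and so
$\|\tilde\psi\|_{L^4_{t,x}}\le C(m)+1$. By continuity in $T'$, this bound holds on $[T,\infty)$.
\,\,$\square$

\head{Proof of \eqref{resolution}.}
Let $\Theta(v)\doteq e^{-y}|v|+|v|^2$. By \eqref{Q-crude},
\begin{equation}\label{M-est}
|M(v)-M(\tilde v)|\lesssim\big(\Theta(v)+\Theta(\tilde v)\big)|v-\tilde v|,\qquad
|\nabla M(v)|\lesssim\Theta(v)\Big(|\nabla v|+|v|+\frac{|v|}y\Big).
\end{equation}
Let $\cZ=L^2_{t,x}$ if $n=2$ and $\cZ=L^3_tL^{9/4}_x$ if $n=3$. By H\"older's inequality,
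multiplication by a function in $\cZ$ maps $L^q_tL^r_x$ to $L^{q'}_tL^{r'}_x$. For $n=2$ we have
$\|\Theta(v)\|_{\cZ}\le\|\rho v\|_{L^2_{t,x}}+\|v\|_{L^4_{t,x}}^2$. For $n=3$, interpolation with
$L^\infty_t(L^3_x\cap L^6_x)$ gives
\begin{equation}\label{Theta-3}
\|\Theta(v)\|_{\cZ}\le\|\rho v\|_{L^3_tL^{9/4}_x}+\|v\|^2_{L^6_tL^{9/2}_x}
\lesssim\|\rho v\|_{L^2_{t,x}}^{2/3}+\min\Big\{\|v\|_{L^4_{t,x}}^{4/3},\,\|v\|_{L^q_tL^r_x}\Big\}.
\end{equation}
In both cases, \eqref{mor-est} and Lemma \ref{L4-lem} show that
\begin{equation}\label{Theta-tail}
\|\Theta(v)\|_{\cZ([T,\infty))}\to0\quad\text{as }T\to\infty .
\end{equation}

Let $I=[T,T']$. We apply Theorem \ref{lin-thm} to $v$, with forcing $M(v)$, and to each tangential
derivative $\p_jv$, with forcing $\p_jM(v)+(\p_jV)v$. For $v_y$ we use Duhamel's formula for $U(t)$,
applying \eqref{free-3} to $Vv$ and the Strichartz estimates to $\p_yM(v)$. By \eqref{Q-crude} and
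\eqref{mor-est}, the functions $Vv/\rho$, $(\p_jV)v/\rho$ and $\p_y(Vv)/\rho$ are square integrable over all times.
Using \eqref{M-est} and Hardy's inequality in $L^r$, we obtain
\[
\|v\|_{L^q(I;W^{1,r})}+\|\rho\nabla_{x'}v\|_{L^2(I;L^2)}\lesssim1+\|\Theta(v)\|_{\cZ(I)}\|v\|_{L^q(I;W^{1,r})} .
\]
By \eqref{Theta-tail}, the last term can be absorbed for $T$ large, uniformly in $T'$. It follows that, on
$[T,\infty)$,
\[
M(v)\in L^{q'}_tW^{1,r'}_x,\qquad Vv/\rho\in L^2_{t,x},\qquad\nabla(Vv)/\rho\in L^2_{t,x}.
\]
By the Strichartz estimates, \eqref{free-1} and \eqref{free-3}, the integral
$\int_{t_1}^{t_2}U(-t)N(v)\,dt$ tends to zero in $H^1_0$ as $t_1,t_2\to\infty$. Hence $U(-t)v(t)$ converges in
$H^1_0$ to some $u_+$. Since $u=e^{it}(Q+v)$ and $e^{it}U(t)=e^{it\Delta_D}$, this is \eqref{resolution}.
\,\,$\square$

\head{Proof that $u_0\mapsto u_+$ is a bijection.}
Let $v$ and $\tilde v$ be two solutions for which $\Theta(v)$ and $\Theta(\tilde v)$ are sufficiently
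small in $\cZ(I)$. Theorem \ref{lin-thm} and \eqref{M-est} give
\begin{equation}\label{diff-est}
\|v-\tilde v\|_{\cS(I)}\lesssim\|v(t_0)-\tilde v(t_0)\|_{L^2},\qquad t_0\in I .
\end{equation}
Suppose that $v$ and $\tilde v$ have the same $u_+$. By \eqref{Theta-tail} we can apply
\eqref{diff-est} on $I=[T,t_0]$ with $T$ large. Letting $t_0\to\infty$ gives $v=\tilde v$, so the map is injective.

Now let $u_+\in H^1_0$ be given, and put $v_L=U(t)u_+$. By \eqref{free-1},
\[
\eta(t)\doteq\|v_L\|_{L^q([t,\infty);L^r)}+\|\rho v_L\|_{L^2([t,\infty);L^2)}\to0\quad\text{as }t\to\infty .
\]
Let $v^T$ be the solution of \eqref{v-eqn} with $v^T(T)=v_L(T)$. Its energy is bounded independently of $T$.
The difference $v^T-v_L$ vanishes at time $T$ and solves the linear equation of Theorem \ref{lin-thm} with
forcing $Vv_L+M(v^T)$. Let $d(t)=\|v^T-v_L\|_{\cS([t,T])}$. As long as $\eta(t)+d(t)\le1$, estimate
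\eqref{Theta-3} and its counterpart for $n=2$ give
\[
\|\Theta(v^T)\|_{\cZ([t,T])}\lesssim(\eta(t)+d(t))^{2/3},\qquad d(t)\lesssim\eta(t)+(\eta(t)+d(t))^{5/3} .
\]
By a continuity argument there is $T_0$, independent of $T$, such that $d(t)\lesssim\eta(t)$ for
$T_0\le t\le T$. After increasing $T_0$ we may apply \eqref{diff-est} on $[T_0,T]$, and we get
\[
\|v^{T'}(T_0)-v^T(T_0)\|_{L^2}\lesssim\|v^{T'}(T)-v_L(T)\|_{L^2}\lesssim\eta(T),\qquad T'\ge T .
\]
So $v^T(T_0)$ converges in $L^2$, and the limit lies in $H^1_0$ by the energy bound. Let $v$ be the solution
that takes this value at time $T_0$. Then $v^T(t)\to v(t)$ in $L^2$ for each $t$, and so
$\|v(t)-v_L(t)\|_{L^2}\lesssim\eta(t)$ for $t\ge T_0$. The free wave in \eqref{resolution} for
$u=e^{it}(Q+v)$ is therefore the given one. This completes the proof of Theorem \ref{main-thm}. \,\,$\square$

\end{document}
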